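\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\fr}{\mathrm{fr}}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PSL}{PSL}

\begin{document}

\title{Splitting links by a prescribed homology sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $n\geq4$, and let $Y$ be any integer homology $n$-sphere that embeds smoothly in $S^{n+1}$.
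We construct a $2$-component link which is split by a homology sphere $Z$ if and only if there is an invertible cobordism from $Y$ to $Z$.
In particular, $Y$ splits a link that is not topologically split by $S^n$ exactly when $\pi_1(Y)\neq1$.
For $n=3$ we prove a version for links of surfaces in $S^4$, with degree-one maps in place of invertible cobordisms.
\end{abstract}

\maketitle

\section{Introduction}

Unless stated otherwise, a link is a smooth submanifold of $S^{n+1}$ whose components are $(n-1)$-spheres, and homology spheres are integer homology spheres.
Following Golla and Marengon \cite{GM}, we say that a $2$-component link is \emph{smoothly} (resp.\ \emph{topologically}) \emph{split by} a closed connected $n$-manifold $Z$ if some smooth (resp.\ locally flat) copy of $Z$ in its complement has one component of the link on each side.

Answering a question of Kronheimer, they showed that for each $n\geq3$ there are links that are smoothly split by a homology sphere, but not topologically split by $S^n$ \cite[Theorem~1.1]{GM}.
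Their homology spheres have the special form $P\#\overline P$, where $P$ is the double branched cover of a knot.
Nersisyan \cite{Ner} has since studied the analogous problem for links of Mazur manifolds.
In this paper we ask \emph{which} homology spheres split a non-split link and, more generally, when splitting by one homology sphere forces splitting by another.

There is one evident way in which this happens.
Call $Z$ a (smooth or topological) \emph{cross-section} of $Y\times\R$ if it has a (smooth or locally flat) embedding in $Y\times\R$ that separates the two ends.
Equivalently, there is an invertible cobordism from $Y$ to $Z$.
If $Y$ splits a link, then so does every cross-section of a tubular neighbourhood of $Y$.
Our main result says that, for $n\geq4$, a single link rules out everything else.

\begin{theorem}\label{t:main}
Let $n\geq4$, and let $Y$ be a homology $n$-sphere that embeds smoothly in $S^{n+1}$.
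There is a $2$-component link $L_Y\subset S^{n+1}$, smoothly split by $Y$, with the following property.
A closed connected $n$-manifold $Z$ with $b_1(Z)=0$ smoothly (resp.\ topologically) splits $L_Y$ if and only if it is a smooth (resp.\ topological) cross-section of $Y\times\R$.
\end{theorem}

The hypothesis on $Y$ is clearly necessary.
By \cite[Theorem~3]{Ker69}, it holds for every smooth homology $4$-sphere, and for every smooth homology sphere of dimension $n\geq5$ after connected sum with a suitable homotopy sphere.
The hypothesis on $Z$ cannot be dropped, since $S^1\times S^{n-1}$ splits every $2$-component link.

\begin{corollary}\label{c:which}
Let $Y$ and $Z$ be as in Theorem~\ref{t:main}.
\begin{enumerate}
\item $Y$ smoothly splits a $2$-component link that is not topologically split by $S^n$ if and only if $\pi_1(Y)\neq1$.
\item All $2$-component links smoothly split by $Y$ are smoothly (resp.\ topologically) split by $Z$ if and only if $Z$ is a smooth (resp.\ topological) cross-section of $Y\times\R$.
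\end{enumerate}
\end{corollary}

For $n\geq4$, part (1) turns the existence statement of \cite[Theorem~1.1]{GM} into a characterisation.
We also obtain the analogue, in all these dimensions, of \cite[Theorem~1.2]{GM}, which concerns $n=3$.
The homology spheres we use have finite fundamental group, so they do not even admit a degree-one map to a manifold $P\#\overline P$ with $\pi_1(P)\neq1$.

\begin{corollary}\label{c:family}
For every $n\geq4$ there are homology $n$-spheres $Y(p)$ with fundamental group $\SL_2(\F_p)$ and $2$-component links $L(p)\subset S^{n+1}$, indexed by the primes $p\geq5$, such that $L(p)$ is smoothly split by $Y(p)$ and is not topologically split by $Y(q)$ for any $q\neq p$.
\end{corollary}

For $n=3$ we can still treat every homology sphere, and even every embedding of it, provided that the components of the link may have positive genus.
Splitting spheres for such links are studied in \cite{HKM}.

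\begin{theorem}\label{t:surfaces}
Let $Y\subset S^4$ be a smoothly embedded homology $3$-sphere.
There is a smooth link $L\subset S^4$ of two closed connected oriented surfaces, one on each side of $Y$, such that every closed connected $3$-manifold $Z$ with $b_1(Z)=0$ that topologically splits $L$ admits a map $Z\to Y$ of degree $\pm1$.
In particular, if $Y\not\cong S^3$ then $L$ is not topologically split by $S^3$.
\end{theorem}

We do not know whether these surfaces can be taken to be spheres, so for links of $2$-spheres in $S^4$ we do not improve on \cite{GM}.
Proposition~\ref{p:L2} shows that there is a real difficulty here.
A $2$-sphere in a contractible $4$-manifold whose complement does not kill the fundamental group of the boundary must have a group with positive first $L^2$-Betti number.

\begin{question}
Does every homology $3$-sphere $Y\not\cong S^3$ that embeds smoothly in $S^4$ split a link of two $2$-spheres that is not split by $S^3$?
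\end{question}

The idea of lifting a splitting hypersurface to a cover and comparing it with $Y\times\R$ comes from \cite[Lemma~2.3]{GM}, where the cover is a product because the double branched cover of the link is a mapping torus.
Our covers are not products.
They are assembled from copies of one block, which becomes an $h$-cobordism in three different ways after being capped off.
The block is built by the homology surgery of Cappell and Shaneson \cite{CS}.
Killing homology classes by conjugating a diagonal subgroup to a factor is the device behind the mitotic groups of Baumslag, Dyer and Heller \cite{BDH}.
The use of perfect groups to remove homology surgery obstructions goes back to Hausmann and Vogel \cite{Hau,HV}, and the construction of knots by surgery on a loop to Kervaire \cite{Ker65}.

\subsection*{Organisation}
Section~\ref{sec:construction} contains the construction of $L_Y$ and a lifting lemma for splitting hypersurfaces.
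Theorem~\ref{t:main} and its corollaries are proved in Section~\ref{sec:high}.
Section~\ref{sec:four} is devoted to Theorem~\ref{t:surfaces} and to the difficulty with $2$-spheres.
The facts about homology surgery that we use are collected in Appendix~\ref{app}.

\section{The construction}\label{sec:construction}

Let $Y$ be as in Theorem~\ref{t:main}, and orient it.
The group $\pi=\pi_1(Y)$ is finitely presented and perfect.
Write $Y^\circ$ for the complement of an open disc in $Y$, which is acyclic, and fix a base point $*\in\partial Y^\circ$.
A bar denotes orientation reversal.

Either side of an embedding $Y\subset S^{n+1}$ is an acyclic framed manifold of dimension at least $5$.
Its simply connected surgery obstruction vanishes, so surgeries in the interior make it contractible \cite{KM,Ker69}.
Fix a smooth contractible manifold $C$ with $\partial C=Y$.

We refer to the numbers $1,2,3$ as \emph{colours}.
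Consider the connected sum of five copies of $Y$,
\[
\Sigma=Y_1\#Y_2\#Y_3\#\overline Y_{12}\#\overline Y_3,
\]
where the subscripts list the colours \emph{carried} by each summand.
Each colour is carried by exactly two summands, and these have opposite orientations.

For a colour $i$, let $T_i$ be the boundary connected sum of $Y^\circ\times I$ and three copies of $C$ or $\overline C$.
We choose the orientations so that $\partial T_i=\Sigma$, with $Y^\circ\times\partial I$ consisting of the two punctured summands that carry $i$.
Projecting $Y^\circ\times I$ to $Y^\circ$ and collapsing the copies of $C$ to $*$ gives a homotopy equivalence $T_i\to Y^\circ$.
Let $\phi_i\colon\Sigma\to Y^\circ$ be its restriction.
On a punctured summand, $\phi_i$ is the identity if the summand carries $i$, and is constant otherwise.
Put
\[
A=Y^\circ\times Y^\circ\times Y^\circ,\qquad \phi=(\phi_1,\phi_2,\phi_3)\colon\Sigma\to A.
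\]
The next proposition provides one filling of $\Sigma$ that looks like $T_1$, $T_2$ and $T_3$ at the same time.

\begin{proposition}\label{p:block}
There are a compact oriented smooth manifold $U$ with $\partial U=\Sigma$ and an extension $\Phi=(\Phi_1,\Phi_2,\Phi_3)\colon U\to A$ of $\phi$ such that $\Phi$ is an isomorphism on $\pi_1$ and each $\Phi_i\colon U\to Y^\circ$ is an isomorphism on $H_*(-;\Z[\pi])$.
\end{proposition}

\begin{proof}
Let $G=\pi^3=\pi_1(A)$, let $\varepsilon\colon\Z[\pi]\to\Z$ be the augmentation, and set
\begin{equation}\label{eq:R}
R=\{(r_1,r_2,r_3)\in\Z[\pi]^3 \mid \varepsilon(r_1)=\varepsilon(r_2)=\varepsilon(r_3)\}.
\end{equation}
The three projections $G\to\pi$ define a surjection $\Z[G]\to R$ of rings with involution.
We regard $(A,\Sigma)$ as a finite pair by taking the mapping cylinder of $\phi$.
Since $A$ is acyclic, this pair has a fundamental class in $H_{n+1}(A,\Sigma)\cong H_n(\Sigma)$.

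We first check that $(A,\Sigma)$ is a Poincar\'e pair over $R$.
Let $D_*$ be the mapping cone of the cap product with the fundamental class, a finite complex of free $R$-modules.
As $Y^\circ$ is acyclic, the projection $\pr_i\colon A\to Y^\circ\simeq T_i$ is a $\Z[\pi]$-homology equivalence.
By duality in $T_i$, the complex $D_*\otimes_R\Z[\pi]$ is acyclic for each of the three projections $R\to\Z[\pi]$.
Hence $D_*\otimes_R\Z$ is acyclic too.
The exact sequence of $R$-modules
\[
0\to R\to\Z[\pi]^3\to\Z^2\to0
\]
now shows that $D_*$ is acyclic.

Next we construct a normal map.
Each $T_i$ is acyclic, so it has a stable framing compatible with its orientation, unique up to homotopy.
The union $T_i\cup_\Sigma\overline T_j$ is a homology sphere, and hence is stably parallelisable (see \cite[Theorem~3.1]{KM} and the proof of \cite[Theorem~3]{Ker69}).
We may therefore assume that the three framings agree on $\Sigma$.
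Since $A$ is acyclic, $\Omega^{\fr}_*(A)=\Omega^{\fr}_*(\mathrm{pt})$.
As $\Sigma$ bounds $T_1$, it follows that it also bounds a framed manifold $U_0$ over which $\phi$ extends.
After adding a closed framed manifold to $U_0$, we may assume that $U_0\cup_\Sigma\overline T_1$ is framed null-bordant.
We obtain a degree-one normal map $(U_0,\Sigma)\to(A,\Sigma)$, with homology surgery obstruction
\[
\sigma\in\Gamma^h_{n+1}(\Z[G]\to R).
\]

Let $\sigma_i\in L^h_{n+1}(\Z[\pi])$ be the image of $\sigma$ under the $i$-th projection.
Because $\pr_i$ is a $\Z[\pi]$-homology equivalence, $\sigma_i$ is the Wall obstruction of the composite normal map $U_0\to A\to T_i$, which we may take to be the identity on the boundary.
The normal bordism class of this map is determined by the class of $U_0\cup_\Sigma\overline T_i$ in $\Omega^{\fr}_{n+1}(T_i)=\Omega^{\fr}_{n+1}(\mathrm{pt})$.
This is the class of the framed homology sphere $T_1\cup_\Sigma\overline T_i$.
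So the map is normally bordant to the collapse
\[
T_i\#(T_1\cup_\Sigma\overline T_i)\longrightarrow T_i,
\]
which is a $\Z[\pi]$-homology equivalence.
Thus $\sigma_1=\sigma_2=\sigma_3=0$, and $\sigma=0$ by Proposition~\ref{p:injective}.

By Theorem~\ref{t:CS}, surgeries in the interior of $U_0$ produce an $R$-homology equivalence $\Phi\colon U\to A$ that is an isomorphism on $\pi_1$.
Tensoring along the $i$-th projection $R\to\Z[\pi]$ shows that $\Phi_i$ is a $\Z[\pi]$-homology equivalence.
\end{proof}

In particular, $U$ is acyclic.
Attach two $n$-handles to $U$, along disjoint spheres in $\Sigma$ that cut off $Y_1$ and $Y_3\#Y_2$ respectively.
We call the result $N$ the \emph{block}.
It has fundamental group $\pi^3$ and the homology of a sphere with three holes.
Its boundary components are
\[
Y=Y_1,\qquad V^-=Y_3\#Y_2,\qquad V^+=\overline Y_{12}\#\overline Y_3.
\]
Let $M$ be the oriented manifold obtained from $N$ by gluing $V^+$ to $V^-$, matching the summands in the order written.
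Then $\partial M=Y$, and $\pi_1(M)$ is generated by $\pi^3$ and a stable letter $t$, with relations
\begin{equation}\label{eq:group}
t\,(x,x,1)\,t^{-1}=(1,1,x),\qquad t\,(1,1,y)\,t^{-1}=(1,y,1)\qquad(x,y\in\pi).
\end{equation}
This group is normally generated by $t$.
Indeed, if $t=1$, the second relation identifies two commuting copies of the perfect group $\pi$, so both die.
The first relation then kills the remaining factor.

\begin{proposition}\label{p:link}
Let $W$ be the result of surgery on a loop $c\subset M$ representing $t$, and let $K\subset W$ be the belt $(n-1)$-sphere.
Then $W$ is contractible and $W\cup_Y\overline W\cong S^{n+1}$.
\end{proposition}

\begin{proof}
We have just seen that $W$ is simply connected.
By Mayer--Vietoris, $H_1(M)\cong\Z$ is generated by $c$, and $H_j(M)=0$ for $2\leq j\leq n-1$.
Hence $H_j(W)=0$ for $1\leq j\leq n-2$.
Since $n-2\geq2$ and $\partial W$ is a homology sphere, duality gives $H_{n-1}(W)=H_n(W)=0$ as well.
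Thus $W$ is contractible.
The double of $W$ is simply connected and bounds the contractible manifold $W\times I$, of dimension at least $6$, so it is a standard sphere \cite{Sma}.
\end{proof}

We define $L_Y\subset W\cup_Y\overline W=S^{n+1}$ to be the union of $K$ and its mirror image.
It is smoothly split by $Y$, and its exterior is the complement of neighbourhoods of two loops in $M\cup_Y\overline M$.

We end the section with a lemma that applies for all $n\geq3$, and to components of any topological type.
Let $K_1,K_2\subset S^{n+1}$ be disjoint closed connected oriented submanifolds of codimension $2$, and let $X$ be the exterior of $L=K_1\cup K_2$.
Let $\Theta$ be the graph made of two loops $a_1,a_2$ joined by an edge, and let $F=\pi_1(\Theta)=\langle a_1,a_2\rangle$.

Suppose that $L$ is topologically split by $Z$, with $b_1(Z)=0$.
We may assume that $Z$ lies in the interior of $X$, and it has a bicollar \cite{Bro}.
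There is a map $f_Z\colon X\to\Theta$ that projects the bicollar onto the edge and sends the side containing $K_i$ to $a_i$, by a map representing the linking number with $K_i$.
(We can make the latter constant on $Z$ because $H^1(Z)=0$.)
It induces an epimorphism $\varphi_Z\colon\pi_1(X)\to F$, which is trivial on $\pi_1(Z)$.

\begin{lemma}\label{l:lift}
Suppose that $L$ is topologically split by both $Y$ and $Z$, where $b_1(Y)=b_1(Z)=0$.
Let $\widetilde X\to X$ be the cover associated with $\varphi_Y$, and let $\widetilde Y$ be a lift of $Y$.
Then $Z$ has a lift $\widetilde Z$ with $[\widetilde Z]=\pm[\widetilde Y]$ in $H_n(\widetilde X)$.
\end{lemma}

\begin{proof}
Let $X_1,X_2$ be the two sides of $Z$ in $X$.
By Mayer--Vietoris, $b_1(X_1)+b_1(X_2)=2$.
Each side contains a meridian, so $b_1(X_i)=1$.
Subgroups of $F$ are free, so $\varphi_Y$ is trivial on $\pi_1(Z)$ and has cyclic image on $\pi_1(X_i)$.
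On $\pi_1(X_i)$ it therefore factors through the linking number with $K_i$.
By van Kampen's theorem, $\varphi_Y=\theta\circ\varphi_Z$ for some endomorphism $\theta$ of $F$.

The map $\theta$ is onto, so it is an automorphism.
Evaluating on meridians shows that it acts trivially on $H_1(F)$.
As $F$ has rank $2$, it is inner by Nielsen's theorem \cite[Proposition~I.4.5]{LS}.
Since $\Theta$ is aspherical, $f_Y$ and $f_Z$ are homotopic.

The homotopy lifts to a proper homotopy between maps $\tilde f_Y,\tilde f_Z$ from $\widetilde X$ to the universal cover $\widetilde\Theta$.
Let $e$ be the edge of $\widetilde\Theta$ whose midpoint has preimage $\widetilde Y$ under $\tilde f_Y$.
The preimage of the same point under $\tilde f_Z$ is a lift $\widetilde Z$ of $Z$.
The edge $e$ defines a class in $H^1_c(\widetilde\Theta)$, whose two pull-backs agree and are dual to $\widetilde Y$ and $\widetilde Z$.
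Hence $[\widetilde Z]=\pm[\widetilde Y]$ in $H_n(\widetilde X,\partial\widetilde X)$.
Finally, meridians have infinite order in $F$, so no component of $\partial\widetilde X$ is compact.
Thus $H_n(\partial\widetilde X)=0$, and $H_n(\widetilde X)$ injects into $H_n(\widetilde X,\partial\widetilde X)$.
\end{proof}

\section{Higher-dimensional links}\label{sec:high}

The infinite cyclic cover $\widetilde M$ of $M$ is a chain of blocks $N_j$, $j\in\Z$.
The boundary components of $N_j$ are denoted by $Y^{(j)}$, $V^-_j$ and $V^+_j$, and $V_j^+$ is glued to $V^-_{j+1}$.
We follow $Y^{(0)}$ along the chain by means of the sequence of colours
\begin{equation}\label{eq:colours}
(c_0,c_1,c_2,c_3,c_4,\dots)=(1,3,2,3,2,\dots).
\end{equation}
For $j\geq0$, the summand of $V_j^+$ that carries $c_j$ is glued to the summand of $V^-_{j+1}$ that carries $c_{j+1}$.

Below, $(Y\times I)\,\natural\,C$ is viewed as a cobordism from $Y\#Y$ to $Y$.

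\begin{lemma}\label{l:cap}
Let $k\geq1$.
Let $E$ be obtained from $N_{-k}\cup\dots\cup N_k$ by gluing arbitrary compact contractible manifolds to $V^-_{-k}$ and to all $Y^{(j)}$ with $j\neq0$.
\begin{enumerate}
\item Gluing $C\,\natural\,C$ to $V_k^+$ turns $E$ into a contractible manifold.
\item Gluing $(Y\times I)\,\natural\,C$ to $V^+_k$, so that $C$ fills the summand not carrying $c_k$, turns $E$ into an $h$-cobordism from $Y^{(0)}$ to $Y$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $E_j\subset E$ be the union of the blocks $N_{-k},\dots,N_j$ and their caps.
The group $\pi_1(N)$ is generated by the images of $\pi_1(V^-)$ and $\pi_1(Y)$, and $N$ has the homology of a sphere with three holes.
By induction, $E_j$ is contractible for $j<0$.

We claim that for $j\geq0$ there is an isomorphism $\pi_1(E_j)\cong\pi$ that restricts to the projection $\pr_{c_j}$ on $\pi_1(N_j)$ and to the identity on $\pi_1(Y^{(0)})$.
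For $j=0$ this holds because $E_{-1}$ kills exactly the second and third factors of $\pi_1(N_0)$.
For $j>0$, capping $Y^{(j)}$ kills the first factor of $\pi_1(N_j)$.
So $\pi_1(E_j)$ is the push-out of
\[
\pi\longleftarrow\pi_1(V_j^-)=\pi*\pi\longrightarrow\pi\times\pi.
\]
The left map is the projection onto the free factor carrying $c_j$, and the right map is the natural surjection.
This proves the claim.

We use this isomorphism to define $\Z[\pi]$-coefficients on $E$.
For $0\leq j\leq k$ define
\[
(B,B')=(V_0^-,Y^{(0)})\ \text{ if } j=0,\qquad (B,B')=(Y^{(j)},V_j^-)\ \text{ if } j>0.
\]
In both cases $B$ does not carry $c_j$, and $B$ is filled in $E$ by a contractible manifold $Q$.
Up to homotopy, $N_j$ is obtained from $U$ by attaching two $n$-cells, which close up the punctured manifolds $B^\circ,B'^\circ\subset\Sigma$.
The spaces $B^\circ$ and $Q$ are acyclic, and the coefficients are trivial on them.
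By excision,
\[
H_*(N_j\cup Q,B';\Z[\pi])\cong H_*(U,B'^\circ;\Z[\pi]).
\]
The right-hand side vanishes, because $\Phi_{c_j}$ is a $\Z[\pi]$-homology equivalence both on $U$, by Proposition~\ref{p:block}, and on $B'^\circ$, where it is the identity on one summand and collapses the other, if there is one.
Now $E$ is the composition of the cobordisms $N_j\cup Q$ for $0\leq j\leq k$.
Hence $H_*(E,Y^{(0)};\Z[\pi])=0$.

It follows that $E$ is also an integer homology cobordism.
The group $\pi_1(V_k^+)$ surjects onto $\pi_1(E)$, and (1) follows.
In (2), the added cobordism changes neither the fundamental group nor the relative $\Z[\pi]$-homology, and the new boundary component is included by a $\pi_1$-isomorphism.
By Whitehead's theorem and duality, we obtain an $h$-cobordism.
\end{proof}

Let $D=M\cup_Y\overline M$.
The infinite cyclic quotients of the fundamental groups of the two halves define an epimorphism $\pi_1(D)\to F$, which restricts to $\varphi_Y$ on the exterior $X\subset D$ of $L_Y$.
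Let $\widetilde D\supset\widetilde X$ be the associated cover, and fix a lift $\widetilde Y$ of $Y$.

\begin{proposition}\label{p:embed}
Every compact subset of $\widetilde D$ containing $\widetilde Y$ has a neighbourhood that embeds smoothly in $Y\times\R$, with $\widetilde Y$ sent to $Y\times\{0\}$.
\end{proposition}

\begin{proof}
The manifold $\widetilde D$ is a tree of copies of $\widetilde M$ and of its mirror image, glued along the lifts of $Y$.
In each copy, number the blocks so that $Y^{(0)}$ is the boundary component closest to $\widetilde Y$.
The \emph{depth} of a copy is the number of copies lying between it and $\widetilde Y$.
Take the blocks $N_{-k},\dots,N_k$ in all copies of depth at most $k$, and let $D_k$ be the component of their union that contains $\widetilde Y$.
The interiors of the compact manifolds $D_k$ exhaust $\widetilde D$, so it suffices to embed $D_k$.

Cap all the lifts of $Y$ in $\partial D_k$ with copies of $C$, and all the components $V^-_{-k}$ with copies of $C\,\natural\,C$.
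In the copies of positive depth, cap $V^+_k$ with $C\,\natural\,C$ as well.
By Lemma~\ref{l:cap}(1) and downward induction on the depth, each branch attached to one of the two copies of depth $0$ is now a contractible manifold.
By Lemma~\ref{l:cap}(2), we can complete each of the two sides of $\widetilde Y$ to an $h$-cobordism.
A smooth $h$-cobordism of dimension at least $5$, with one end removed, is diffeomorphic to the product of the other end with $[0,\infty)$ (Stallings \cite{Sta}; see also \cite[Section~3]{HJ}).
This gives the required embedding.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
If $Z$ is a cross-section of $Y\times\R$, then it splits $L_Y$, because $Y\times\R$ is a tubular neighbourhood of $Y$ in the complement of the link.

Conversely, suppose that $Z$ splits $L_Y$.
By Lemma~\ref{l:lift}, it has a lift $\widetilde Z$ that is homologous to $\pm\widetilde Y$ in $\widetilde D$.
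Apply Proposition~\ref{p:embed} to a compact set that contains $\widetilde Y$, $\widetilde Z$ and a homology between them.
We obtain an embedding of $Z$ in $Y\times\R$ that represents a generator of $H_n(Y\times\R)$, and therefore separates the ends.
This embedding is smooth or locally flat according to the regularity of the given one.
\end{proof}

Projecting a cross-section $Z\subset Y\times\R$ to $Y$ gives a map of degree $\pm1$, and such a map is surjective on fundamental groups.

\begin{proof}[Proof of Corollary~\ref{c:which}]
If $S^n$ topologically splits $L_Y$, then $\pi_1(Y)=1$ by the observation above.
Conversely, if $\pi_1(Y)=1$ then $Y$ is homeomorphic to $S^n$ \cite{Sma,Fre}, so every link split by $Y$ is topologically split by $S^n$.
This proves (1).
For (2), one implication holds by taking a tubular neighbourhood of $Y$, and the other by considering $L_Y$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:family}]
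For $p\geq5$ the group $\SL_2(\F_p)$ is perfect and has a balanced presentation \cite{CR}, so it is the fundamental group of a finite acyclic $2$-complex.
Embed this complex in $S^{n+1}$, and let $Y(p)$ be the boundary of a smooth regular neighbourhood.
It is a homology sphere, and $\pi_1(Y(p))=\SL_2(\F_p)$ since the complex has codimension at least $3$.
Put $L(p)=L_{Y(p)}$.
If $Y(q)$ topologically splits $L(p)$, then $\SL_2(\F_q)$ surjects onto $\SL_2(\F_p)$.
The only non-trivial quotients of $\SL_2(\F_q)$ are the group itself and the simple group $\PSL_2(\F_q)$, so $q=p$.
\end{proof}

\section{Splitting in dimension 4}\label{sec:four}

Now let $Y$ be a homology $3$-sphere, with base point $*$ and fundamental group $\pi$.
We replace the manifold $M$ by a complex with the same fundamental group.
Define $\alpha,\beta\colon Y^2\to Y^3$ by
\[
\alpha(x,y)=(x,x,y),\qquad\beta(x,y)=(*,y,x).
\]
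Let $\cT$ be obtained from $Y^3$ by attaching $Y^2\times[0,1]$ along $\alpha$ at one end and along $\beta$ at the other.
Let $t$ be the loop $\{(*,*)\}\times[0,1]$, and let $\iota\colon Y\to\cT$ be given by $\iota(z)=(z,*,*)$.
The group $\pi_1(\cT)$ has the presentation \eqref{eq:group}, so it is normally generated by $t$.

\begin{lemma}\label{l:surface}
Let $W$ be a compact connected oriented smooth $4$-manifold with $\partial W=Y$.
There is a closed connected oriented smooth surface $K$ in the interior of $W$ such that $\iota$ extends to a map $h\colon W\setminus K\to\cT$ sending the meridian to a conjugate of $t$.
\end{lemma}

\begin{proof}
The Mayer--Vietoris sequence of $\cT$ gives $H_1(\cT)=\Z\langle t\rangle$ and $H_2(\cT)=0$.
It also shows that the image of $\alpha_*-\beta_*\colon H_3(Y^2)\to H_3(Y^3)$ dies in $H_3(\cT)$.
In the standard basis $e_1,e_2,e_3$ of $H_3(Y^3)$, this image contains $e_1+e_2-e_3$ and $e_3-e_2$, and hence $e_1$.
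So $\iota_*[Y]=0$.

Let $\cT'$ be obtained from $\cT$ by attaching a $2$-cell along $t$.
It is simply connected and $H_2(\cT')=0$, so it is $2$-connected.
The only obstruction to a null-homotopy of $\iota\colon Y\to\cT'$ is $\iota_*[Y]\in H_3(\cT')\cong\pi_3(\cT')$, which vanishes.
Hence $\iota$ extends to a map $W\to\cT'$.
Make this map transverse to the centre of the $2$-cell, and let $S$ be the preimage of the centre, a closed oriented surface.
Retracting the punctured cell onto its boundary, we get an extension $h\colon W\setminus S\to\cT$ of $\iota$ that sends every meridian to a conjugate of $t$.

It remains to make $S$ connected.
We first arrange that $h$ is onto on $\pi_1$.
Homotope $h$ to be constant on a small ball, and add to $S$ an unknotted $2$-sphere in this ball.
The complement of the sphere in the ball is homotopy equivalent to $S^3\vee S^1$ relative to the boundary, so we can redefine $h$ there to send the new meridian to any chosen conjugate of $t$.
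Finitely many such conjugates generate $\pi_1(\cT)$.

Now join two components of $S$ by an arc $\gamma$, and let $m_1,m_2$ be their meridians, based along $\gamma$.
The elements $h_*(m_1)$ and $h_*(m_2)$ are conjugate.
Since $h_*$ is onto, we can reroute $\gamma$ so that they are equal.
Tube the two components along $\gamma$, respecting orientations.
Up to homotopy, the new complement is obtained from $W\setminus(S\cup\gamma)$ by attaching a $2$-cell along $m_1m_2^{-1}$.
So $h$ extends over it, and is still onto on $\pi_1$.
Repeating this step gives $K$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:surfaces}]
Apply Lemma~\ref{l:surface} to the two sides $W_1,W_2$ of $Y\subset S^4$.
This gives surfaces $K_i\subset W_i$ and maps $h_i\colon W_i\setminus K_i\to\cT$, and we set $L=K_1\cup K_2$.

The infinite cyclic cover $\widetilde\cT$ consists of copies $(Y^3)_j$ of $Y^3$, for $j\in\Z$, joined by cylinders attached to $(Y^3)_j$ along $\alpha$ and to $(Y^3)_{j+1}$ along $\beta$.
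With the colours of \eqref{eq:colours}, we have
\[
\pr_1\circ\beta=*,\qquad \pr_{c_j}\circ\alpha=\pr_{c_{j+1}}\circ\beta\quad(j\geq0).
\]
So there is a map $r\colon\widetilde\cT\to Y$ that is constant on $(Y^3)_j$ for $j<0$ and equals $\pr_{c_j}$ on $(Y^3)_j$ for $j\geq0$.
Its composite with the $j$-th lift of $\iota$ is the identity if $j=0$, and is the constant map $*$ otherwise.

Let $\widetilde X$ and $\widetilde Y$ be as in Lemma~\ref{l:lift}.
Since $W_i$ is acyclic, $H_1(W_i\setminus K_i)\cong\Z$ is generated by the meridian.
Thus $\widetilde X$ is a tree of infinite cyclic covers of the exteriors of $K_i\subset W_i$, glued along the lifts of $Y$, and each of these covers maps to $\widetilde\cT$ by a lift of $h_i$.
On the two covers that contain $\widetilde Y$, choose the lifts that send $\widetilde Y$ into $(Y^3)_0$, and compose them with $r$.
Send the rest of $\widetilde X$ to $*$.
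This defines a map $\widetilde X\to Y$ that is the identity on $\widetilde Y$.

If $Z$ splits $L$ and $b_1(Z)=0$, then by Lemma~\ref{l:lift} this map has degree $\pm1$ on some lift of $Z$.
For $Z=S^3$ this forces $\pi_1(Y)=1$, and hence $Y\cong S^3$ by the Poincar\'e conjecture.
\end{proof}

Finally, we explain why $2$-spheres are harder.
We refer to \cite{Luc} for the basic properties of $L^2$-Betti numbers.

\begin{proposition}\label{p:L2}
Let $K$ be a smooth $2$-sphere in the interior of a compact contractible smooth $4$-manifold $W$, and let $G=\pi_1(W\setminus K)$.
If the image of $\pi_1(\partial W)$ in $G$ is non-trivial, then $b_1^{(2)}(G)\geq\frac14$.
\end{proposition}

\begin{proof}
Surgery on $K$ gives a manifold $M$ with $\pi_1(M)=G$, $\partial M=\partial W$ and $\chi(M)=-1$.
Write $b_j$ for $L^2$-Betti numbers with coefficients in $G$.
As $G$ is infinite, $b_0(M)=b_4(M)=0$.
If $d\in[2,\infty]$ is the order of the image of $\pi_1(\partial M)$, then $b_0(\partial M)=1/d\leq\frac12$.
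Duality and the sequence of the pair give
\[
b_3(M)=b_1(M,\partial M)\leq b_1(M)+\tfrac12.
\]
Therefore $-1=-b_1(M)+b_2(M)-b_3(M)\geq-2b_1(M)-\frac12$, and $b_1^{(2)}(G)=b_1(M)\geq\frac14$.
\end{proof}

\begin{remark}
The group \eqref{eq:group} is an HNN extension of $\pi^3$ along $\pi^2$.
Its first $L^2$-Betti number is $|\pi|^{-2}-|\pi|^{-3}<\frac14$, where this expression is $0$ for infinite $\pi$.
So the conclusion of Proposition~\ref{p:block} is false for $n=3$ whenever $\pi\neq1$.

More generally, the group $G$ in Proposition~\ref{p:L2} is normally generated by a meridian.
Osin and Thom \cite{OT} conjectured that a torsion-free group normally generated by one element has $b_1^{(2)}=0$.
Fisher and Lodha \cite{FL} disproved this for countable groups, and ask whether it holds for finitely generated ones.
Thus $G$ either has torsion or answers their question in the negative.
The first possibility cannot be dismissed, since there are $2$-knot groups with infinitely many ends \cite{GAM}, and these have $b_1^{(2)}>0$.
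\end{remark}

\appendix
\section{Homology surgery}\label{app}

Let $G$ be a finitely presented group, let $\Lambda=\Z[G]$ with the involution $g\mapsto g^{-1}$, and let $\Lambda\to R$ be a surjection of rings with involution.
Cappell and Shaneson \cite[Chapter~I]{CS} define groups $\Gamma^h_m(\Lambda\to R)$, natural in the surjection, with a homomorphism to the Wall group $L^h_m(R)$.
For odd $m$ this homomorphism is injective.

For $m=2k$, an element is represented by a $(-1)^k$-quadratic form $(H,\lambda,\mu)$ on a finitely generated right $\Lambda$-module, such that $H\otimes_\Lambda R$ is stably free and the induced form on it is non-singular.
Hyperbolic forms represent zero.
So does any form with a submodule on which $\lambda$ and $\mu$ vanish and whose image in $H\otimes_\Lambda R$ is a free Lagrangian.
Our conventions are
\[
\lambda(xa,yb)=\bar a\,\lambda(x,y)\,b,\qquad \mu(x+y)=\mu(x)+\mu(y)+\lambda(x,y).
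\]

\begin{theorem}[{\cite[Chapter~I, \S\S1--2]{CS}}]\label{t:CS}
Let $(A,\Sigma)$ be a finite oriented Poincar\'e pair over $R$, of dimension $m\geq5$, with $A$ connected and $\pi_1(A)=G$.
A degree-one normal map from a compact smooth manifold to $(A,\Sigma)$ that is an $R$-homology equivalence on the boundary has a natural obstruction $\sigma\in\Gamma^h_m(\Lambda\to R)$.
It vanishes if and only if the map is normally bordant, relative to the boundary, to an $R$-homology equivalence that is an isomorphism on $\pi_1$.
\end{theorem}

The next lemma is a ring-theoretic form of the principle that perfect kernels do not contribute to homology surgery obstructions; compare \cite{Hau,HV}.

\begin{lemma}\label{l:idempotent}
Suppose that the kernel $J$ of $\Lambda\to R$ is finitely generated as a right ideal and satisfies $J^2=J$.
Then $\Gamma^h_m(\Lambda\to R)\to L^h_m(R)$ is injective.
\end{lemma}

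\begin{proof}
We may assume that $m$ is even.
Let $(H,\lambda,\mu)$ represent an element of the kernel.
After adding hyperbolic planes, there are $x_1,\dots,x_s\in H$ whose images form a basis of a Lagrangian of $H\otimes_\Lambda R$.
Put $b_{ij}=\lambda(x_i,x_j)\in J$ for $i<j$, and let $b_{jj}\in J$ represent $\mu(x_j)$.

Let $u_1,\dots,u_r$ generate $J$ as a right ideal.
Since $J=J^2=\sum_lu_lJ$, we can write
\[
u_p=\sum_lu_lE_{lp},\qquad b_{ij}=\sum_lu_la_{ijl},\qquad\text{with }E_{lp},a_{ijl}\in J.
\]
Add hyperbolic planes with bases $e_{il},f_{il}$, for $1\leq i\leq s$ and $1\leq l\leq r$, where $\lambda(f_{il},e_{il})=1$.
Define
\[
v_j=\sum_lf_{jl}\bar u_l,\qquad
w_j=\sum_{i\leq j}\sum_le_{il}a_{ijl},\qquad
x_j'=x_j+v_j-w_j,\qquad
e'_{ip}=e_{ip}-\sum_le_{il}E_{lp}.
\]
Then $\lambda(v_i,w_j)$ equals $b_{ij}$ if $i\leq j$, and is $0$ otherwise.
Hence $\lambda(x_i',x_j')=0$ for $i<j$, and $\mu(x'_j)=0$.
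Moreover
\[
\lambda(x_j',e'_{ip})=\delta_{ij}\Bigl(u_p-\sum_lu_lE_{lp}\Bigr)=0.
\]
So $\lambda$ and $\mu$ vanish on the span of the $x'_j$ and the $e'_{ip}$.
Over $R$ these elements reduce to $x_j$ and $e_{ip}$, which form a basis of a Lagrangian.
Thus the form represents zero.
\end{proof}

We also need Ranicki's Mayer--Vietoris sequence \cite[\S6.3]{Ran}.
Let $R_1\to R_0\leftarrow R_2$ be surjections of rings with involution, and suppose that $K_1(R_1)\to K_1(R_0)$ is onto.
Then there is an exact sequence
\[
L^h_{m+1}(R_1)\oplus L^h_{m+1}(R_2)\to L^h_{m+1}(R_0)\to L^h_m(R_1\times_{R_0}R_2)\to L^h_m(R_1)\oplus L^h_m(R_2).
\]
If $R_1\to R_0$ has a section as a map of rings with involution, the hypothesis on $K_1$ holds and the first map is onto.
The last map is then injective.

\begin{proposition}\label{p:injective}
Let $\pi$ be a finitely presented perfect group, let $G=\pi^3$, and let $R$ be the ring \eqref{eq:R}.
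The three projections induce an injection
\[
\Gamma^h_m(\Z[G]\to R)\longrightarrow L^h_m(\Z[\pi])^3.
\]
\end{proposition}

\begin{proof}
Let $I$ be the augmentation ideal of $\Z[\pi]$.
It is finitely generated as a right ideal, and $I/I^2=H_1(\pi)=0$.
Let $I_i\subset\Z[G]$ be the ideal generated by the copy of $I$ in the $i$-th factor.
Writing $\Z[G]=(\Z\oplus I)^{\otimes3}$, we see that the kernel of $\Z[G]\to R$ is
\[
J=I_1I_2+I_1I_3+I_2I_3.
\]
The three factors of $G$ commute, so $J$ is finitely generated as a right ideal and $(I_iI_j)^2=I_iI_j$.
Hence $J^2=J$, and $\Gamma^h_m(\Z[G]\to R)$ injects into $L^h_m(R)$ by Lemma~\ref{l:idempotent}.
Finally, $R=\Z[\pi]\times_\Z(\Z[\pi]\times_\Z\Z[\pi])$ and the augmentation has a section.
Two applications of the Mayer--Vietoris sequence show that $L^h_m(R)$ injects into $L^h_m(\Z[\pi])^3$.
\end{proof}

\end{document}
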